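\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\ov}{\overline}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{{\rm wt}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\KN}{{\bf KN}}
\newcommand{\V}{{\bf V}}
\newcommand{\M}{{\bf M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

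\begin{document}
\title[Lusztig data of pairs of KN tableaux]
{Lusztig data of pairs of Kashiwara-Nakashima tableaux in types $B$, $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kwon's embedding of Kashiwara-Nakashima tableaux into Lusztig data to a bijection, which sends a pair of tableaux to a weight and two arbitrary Lusztig data. It realizes the Peter-Weyl decomposition of the crystal of the modified quantum group in types $B$, $C$ and $D$. Both directions are computed by jeu de taquin and RSK on ordinary tableaux, and Kashiwara's involution becomes evacuation in an alphabet of doubled size. The proof rests on a product formula for the Peter-Weyl bijection, valid in all finite types and for all reduced expressions.
\end{abstract}

\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra with weight lattice $P$, and let $B(\infty)$ and $B(\la)$ be the crystals of $U_q^-(\g)$ and of the simple module with highest weight $\la$. A reduced expression $\bi$ of the longest element $w_0$, of length $N$, labels $B(\infty)$ by the {\em $\bi$-Lusztig data} in $\Z_+^N$. In the classical types, $B(\la)$ is modelled on the set $\KN_\la$ of {\em Kashiwara-Nakashima tableaux} (KN tableaux) \cite{KN}. For a family of expressions $\bi$, Kwon \cite{K18} computed the embedding
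\begin{equation}\label{eq:one}
\KN_\la\longrightarrow B(\infty)\otimes T_\la,\qquad T\longmapsto T^+\otimes t_\la,
\end{equation}
in types $B$ and $C$ by jeu de taquin and RSK alone. Jang and Kwon \cite{JK2} did the same in type $D$.

The map \eqref{eq:one} is one slice of a bijection. Put $\la^*=-w_0\la$. By Kashiwara \cite{Kas94}, the crystal $\tB$ of the modified quantum group has a Peter-Weyl decomposition
\begin{equation}\label{eq:two}
\Pi:\ \bigsqcup_{\la}B(\la)\times B(\la^*)\ \longrightarrow\ \tB=\bigsqcup_{\mu\in P}B(\infty)\otimes T_\mu\otimes B(\infty)^\vee .
\end{equation}
In Lusztig's coordinates the right-hand side is the whole of $\Z_+^N\times P\times\Z_+^N$. The maps $\Pi(\,\cdot\,,U)$ are all the strict embeddings of $B(\la)$ into $\tB$, and \eqref{eq:one} is the one for which $U$ has lowest weight. For $\gl_n$, the bijection $\Pi$ is the inverse of the RSK correspondence (Lemma \ref{lem:typeA}).

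Our main result describes the entire bijection $\Pi$ and its inverse on KN tableaux of types $B$, $C$ and $D$, again by jeu de taquin and RSK alone (Theorem \ref{thm:main} and Proposition \ref{prop:odd}). This is an RSK correspondence for the symplectic and orthogonal Lie algebras. We also prove, for every $\g$, the formula
\begin{equation}\label{eq:three}
\Pi(T,U)=\bigl(T^+\cdot (U^+)^*\bigr)\otimes t_{-\wt(U)}\otimes\bigl(T^-\cdot (U^-)^*\bigr)^\vee
\end{equation}
(Theorem \ref{thm:product}). Here $T^-=(T^\vee)^+$, the star is Kashiwara's involution, and the dot is Lusztig's product on the canonical basis \cite{Lu94,Lu11}. The tableau algorithm returns the Lusztig data for two specific reduced expressions, whereas \eqref{eq:three} applies to all of them.

We comment on related work. The closest results are those of \cite{K18,JK2}. We use their separation algorithm as a subroutine and do not reprove it. Other descriptions and extensions of the one-sided map concern marginally large tableaux \cite{CST} and orthosymplectic superalgebras \cite{JKU}. For an arbitrary reduced expression, the one-sided map is determined by Morier-Genoud's relation between string data and Lusztig data \cite{MG} (see also \cite{Kam}), which is the main input for \eqref{eq:three}. In type $A$, the labelling of $\tB$ by matrices goes back to \cite{BLM}, and its relation to RSK is developed in \cite{K11}. Lusztig \cite{Lu22} parametrizes the left-hand side of \eqref{eq:two} by flag manifolds over the semifield $\Z$. The form of \eqref{eq:three} was suggested by the flip of a triangulated quadrilateral in the setting of Goncharov and Shen \cite{GS}, but the proof uses no geometry.

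Here is an outline of the algorithm in rank $n$. We factor $\Pi$ as
\begin{equation*}
\KN_\la\times\KN_\la\ \xrightarrow{\ \Delta_m\ }\ \V_{2n}(m)\ \xrightarrow{\ \Gamma_m\ }\ \tB ,
\end{equation*}
where $\V_{2n}(m)$ is a set of ordinary tableaux with $2n$ letters and at most $m$ columns. The {\em doubling} $\Delta_m$ separates each KN tableau into a body and a tail, assembles the four pieces into a symmetric $2n\times 2n$ matrix, and applies RSK. The {\em cutting} $\Gamma_m$ divides the resulting tableau into four other pieces, and inverse RSK turns these into Lusztig data. Type $D_n$ with $n$ odd is first reduced to $D_{n+1}$. The set $\V_{2n}(m)$ is a Kirillov-Reshetikhin crystal \cite{K13,JK1}, and our two copies of $\g$ are what remains of the affine diagram when its middle node is removed. The affine structure itself is not needed.

Section \ref{sec:prel} collects the known results that we use. Section \ref{sec:product} proves \eqref{eq:three}. Section \ref{sec:doubling} constructs $\Delta_m$ and $\Gamma_m$, and Section \ref{sec:main} identifies their composite with $\Pi$.

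\section{Preliminaries}\label{sec:prel}

\subsection{Crystals}
We allow $\g$ to be reductive, and follow the conventions of \cite{Kas95}. In particular,
\begin{equation}\label{eq:tensor}
\ve_i(b\otimes b')=\max\{\,\ve_i(b),\ \ve_i(b')-\langle\wt(b),h_i\rangle\,\},
\end{equation}
and $\te_i$ acts on $b$ exactly when the maximum equals $\ve_i(b)$. In the signature rule, pairs $(+,-)$ are cancelled; then $\te_i$ acts at the last remaining $-$, and $\tf_i$ at the first remaining $+$.

A crystal is {\em regular} if it is a disjoint union of crystals $B(\la)$. A morphism is {\em strict} if it commutes with all $\te_i$ and $\tf_i$. We write $b\equiv b'$ if an isomorphism of connected components sends $b$ to $b'$. The highest and lowest weight elements of $B(\la)$ are $u_\la$ and $u^-_\la$, and $\one$ is the highest weight element of $B(\infty)$. The dual crystal $B(\la)^\vee$ is identified with $B(\la^*)$.

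For $T\in B(\la)$, define $T^+\in B(\infty)$ as in \eqref{eq:one}, and put $T^-=(T^\vee)^+$. The map $T\mapsto T^+$ is injective, preserves $\ve_i$ and commutes with $\te_i$. Its image consists of the $b$ with $\ve_i^*(b)\le\langle\la,h_i\rangle$ for all $i$. Here $\ve_i^*(b)=\ve_i(b^*)$, and $\te_i^*$, $\tf_i^*$ are the conjugates of $\te_i$, $\tf_i$ by $*$.

\subsection{Tableaux and matrices}\label{subsec:matrices}
Put $[r]=\{1,\ldots,r\}$. Tableaux are semistandard. A shape is {\em normal} if it is a Young diagram, and {\em antinormal} if it is a Young diagram turned by $180^\circ$. A tableau with letters in $[r]$ is an element of a $\gl_r$-crystal, namely the tensor product of its columns from right to left, and the letter $k$ has weight $\delta_k$. A tableau of normal shape, or of antinormal shape, is determined by its class under $\equiv$. Its {\em evacuation} $\ev$ is obtained by turning it by $180^\circ$, replacing $k$ with $r+1-k$, and sliding back to the original shape. Evacuation reverses weights and exchanges $\te_i$ with $\tf_{r-i}$.

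Let $M$ be an $r\times r$ matrix over $\Z_+$. For $1\le i<r$, its signature is
\begin{equation}\label{eq:signature}
s_i(M)=\prod_{q=1}^{r}\bigl(-^{M_{i+1,q}}\,+^{M_{iq}}\bigr).
\end{equation}
The {\em row operators} $\te_i,\tf_i$ move one unit between the entries $(i,q)$ and $(i+1,q)$, where $q$ is selected by the signature rule. They commute with the {\em column operators}, defined by transposition. Let $\sP(M)$ be the tableau of normal shape with $\sP(M)\equiv M$, and let $\sQ(M)=\sP(M^t)$. Then $M\mapsto(\sP(M),\sQ(M))$ is the RSK correspondence in its column insertion form, a bijection onto pairs of tableaux of equal shape \cite{Ful,vL}. Adding the identity matrix to $M$ adds a column $(1,\ldots,r)$ to both tableaux.

Let $M^\sharp$ be $M$ turned by $180^\circ$. By \eqref{eq:signature}, $\sharp$ exchanges $\te_i$ with $\tf_{r-i}$. Hence $\sP(M^\sharp)=\ev\,\sP(M)$.

\subsection{Lusztig data}
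Let $\bi=(i_1,\ldots,i_N)$ be a reduced expression of $w_0$, with roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$. In an $\bi$-Lusztig datum $(c_1,\ldots,c_N)$ we call $c_k$ the multiplicity of $\beta_k$. The operator $\tf_{i_1}$ raises $c_1$ by one, and $\tf_i^*$ raises $c_N$ by one if $\beta_N=\alpha_i$. Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. We need two facts.
\begin{itemize}
\item[(L1)] If $b$ has $\bi$-datum $(c_1,\ldots,c_N)$, then $b^*$ has datum $(c_N,\ldots,c_1)$ for $(i_N^*,\ldots,i_1^*)$ \cite{BZ}.
\item[(L2)] Let $T\in B(\la)$, $T_0=T$ and $T_k=\tf_{i_k}^{\max}T_{k-1}$. Then $T_N=u_\la^-$, and the $\bi$-datum of $T^+$ is given by $c_k=\ve_{i_k}(T_{k-1})$ \cite{MG}.
\end{itemize}
In terms of the string datum $(t_k)$ of $T^\vee$, Morier-Genoud's formula is $c_k=\langle\la^*-\sum_{j>k}t_j\alpha_{i_j},h_{i_k}\rangle-t_k$. The right-hand side equals $\varphi_{i_k}(T_{k-1}^\vee)$, which gives (L2).

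\subsection{The crystal of the modified quantum group}
Write $[a,\mu,b]$ for $a\otimes t_\mu\otimes b^\vee\in\tB$. For $x=[a,\mu,b]$, put
\[
x^*=[a^*,-\wt(x),b^*],\qquad x^\vee=[b,-\mu,a].
\]
These two involutions commute, and the second identifies $\tB$ with its dual. By \cite{Kas94}, $\tB$ is regular, and the conjugates $\te_i^*,\tf_i^*$ of $\te_i,\tf_i$ by $*$ are strict morphisms.

The element $\Pi(T,U)$ in \eqref{eq:two} is the unique $x\in\tB$ with $x\equiv T$ and $x^*\equiv U$. Indeed, the two families of operators carry any element to an $x$ such that $x$ is of highest weight and $x^*$ is of lowest weight, and this forces $x=[\one,\la,\one]$ with $\la$ dominant. We have
\begin{equation}\label{eq:symmetries}
\begin{gathered}
\Pi(T,u^-_{\la^*})=[T^+,\la,\one],\\
\Pi(T,U)^*=\Pi(U,T),\qquad \Pi(T,U)^\vee=\Pi(T^\vee,U^\vee).
\end{gathered}
\end{equation}

\subsection{Kashiwara-Nakashima tableaux and separation}\label{subsec:classical}
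Let $\g_r$ be of type $B_r$, $C_r$ or $D_r$, with simple roots
\[
\alpha_k=\delta_k-\delta_{k+1}\quad(1\le k<r),\qquad \alpha_0=-\delta_1,\ \ -2\delta_1,\ \ -\delta_1-\delta_2,
\]
respectively. The nodes $1,\ldots,r-1$ give the Levi subalgebra $\lv=\gl_r$. Put $\varpi=-\frac12(\delta_1+\cdots+\delta_r)$. Our node $k$ and letter $k$ are the node $r-k$ and the letter $\ov{r+1-k}$ of \cite{K18}. We write $\KN_\la\cong B(\la)$ for the KN tableaux of highest weight $\la$, drawn as in \cite{K18,JK2}.

Let $\V_r$ be the set of tableaux of antinormal shape with letters in $[r]$, where all rows have even length in type $C$, and all columns have even length in type $D$. To define $\te_0$ and $\tf_0$, apply the signature rule to the columns from right to left, followed by infinitely many empty columns, with the following signs.
\begin{itemize}
\item In type $B$, a column has sign $-$ if it contains $1$, and $+$ otherwise. The operators remove or add this letter.
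\item In type $C$, the operators are the squares of those of type $B$.
\item In type $D$, a column has sign $-$ if it contains both $1$ and $2$, sign $+$ if it contains neither, and no sign otherwise. The operators remove or add both letters.
\end{itemize}
Let $\V_r(m)$ consist of the tableaux with at most $m$ columns, where $m$ is even in type $C$. We use exactly $m$ columns in the signature rule and add $m\varpi$ to the weights. Then $\V_r(m)\cong B(m\varpi)$. Splitting off the $K$ rightmost columns is a strict embedding into $\V_r(K)\otimes\V_r(m-K)$, where $K$ is even in type $C$.

Let $\M_r$ be the set of symmetric $r\times r$ matrices over $\Z_+$, with even diagonal in type $C$ and zero diagonal in type $D$. A {\em cell} is a pair $(p,q)$ with $1\le p\le q\le r$, and $p<q$ in type $D$. Its {\em label} is $q-p$, except that in type $D$ the cells $(p,p+1)$ with $p$ odd have label $0$. List the cells in an order refining the componentwise order. Their labels form a reduced word, unique up to commutations, in which $(p,q)$ has the root $-\delta_p-\delta_q$ (or $-\delta_p$ if $p=q$ in type $B$). A matrix $A\in\M_r$ gives this root the multiplicity $A_{pq}$ (or $A_{pp}/2$ if $p=q$ in type $C$).

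Complete this word to a reduced expression $\bi$ of $w_0$ by listing the positive roots of $\lv$ in the order
\begin{equation}\label{eq:order}
\delta_1-\delta_2,\quad \delta_1-\delta_3,\ \delta_2-\delta_3,\quad \delta_1-\delta_4,\ \ldots
\end{equation}
Let $\bi'$ be the completion by the opposite order. In types $B$ and $C$, the word $\bi$ is that of \cite{K18} up to commutations. The following results are from \cite{K09,K18} in types $B$, $C$ and from \cite{JK1,JK2} in type $D$.

\begin{thm}\label{thm:known}\mbox{}
\begin{itemize}
\item[(1)] Splitting a Lusztig datum into its two parts is an isomorphism $B(\infty)\cong\M_r\otimes B_\lv(\infty)$, where $\ve_0=\varphi_0=-\infty$ on $B_\lv(\infty)$.
\item[(2)] On $\M_r$, the operators with $i=0$ change only the multiplicity of the first cell. For $i\ge1$, in types $B$ and $C$, each operator is the composite of the corresponding row and column operators. In type $D$, it is given by \eqref{eq:signature} with the factors $q=i,i+1$ omitted, the change being repeated at the transposed entries.
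\item[(3)] RSK in types $B$, $C$, and Burge's variant \cite{Bu} in type $D$, give an isomorphism of crystals $\kappa:\M_r\to\V_r$.
\item[(4)] The separation algorithm, which splits the columns of $T\in\KN_\la$ and applies a reversible sequence of slides, produces $T^{\tt body}\in\V_r$ and a tableau $T^{\tt tail}$ of normal shape with
$T^+=\kappa^{-1}(T^{\tt body})\otimes (T^{\tt tail})^+$.
The shape of $T^{\tt tail}$ is congruent to $\la$ modulo $\varpi$.
\end{itemize}
\end{thm}

We identify $\M_r$ with $\V_r$ in (1) when convenient. We record three consequences.

First, in types $B$ and $C$ an operator with $i\ge1$ can also be read from \eqref{eq:signature}. If the selected index $q$ is not $i$ or $i+1$, then the row operator leaves the column signature unchanged, so the column operator repeats the change at the transposed entries. Otherwise both act inside the $2\times2$ block with indices $i,i+1$, since the row and column operators of this block commute.

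Second, in all three types $\sharp$ exchanges $\te_i$ with $\tf_{r-i}$ on $\M_r$ for $1\le i<r$. Hence
\begin{equation}\label{eq:kappa ev}
\kappa(A^\sharp)=\ev\,\kappa(A).
\end{equation}

Third, for $i\ge1$ the root $\alpha_i$ can be moved to the end of $\bi$ by braid moves among the roots of $\lv$. Hence
\begin{equation}\label{eq:star Levi}
\ve_i^*(V\otimes y)=\ve_i^*(y),\qquad \tf_i^*(V\otimes y)=V\otimes\tf_i^*y\qquad(i\ge1).
\end{equation}

\section{A product formula for the Peter-Weyl bijection}\label{sec:product}

In this section $\g$ is of any finite type, and $\bi$ is any reduced expression of $w_0$.

\subsection{Truncation operators}
For $c\in\Z_+$, define an operator on $B(\infty)$, and on any regular crystal, by
\[
\tau_i^c(b)=\te_i^{\,\max\{\ve_i(b)-c,\,0\}}\,b .
\]
For $a\in B(\infty)$ with $\bi$-datum $(c_1,\ldots,c_N)$, put $\tau_a=\tau_{i_1}^{c_1}\cdots\tau_{i_N}^{c_N}$. We shall see that this does not depend on $\bi$. In (L2) we have $T_{k-1}=\tau_{i_k}^{c_k}T_k$. Therefore
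\begin{equation}\label{eq:from lowest}
T=\tau_{T^+}(u_\la^-)\qquad(T\in B(\la)).
\end{equation}

\begin{lem}\label{lem:first factor}
Suppose that $B$ is regular or equal to $B(\infty)$, and that $B\otimes B'$ is regular. Then the first factor of $\tau_i^c(b\otimes b')$ is $\tau_i^c(b)$.
\end{lem}
\pf By \eqref{eq:tensor}, $\ve_i(b)\le\ve_i(b\otimes b')$, with equality exactly when $\te_i$ acts on $b$. Each application of $\te_i$ lowers the second number by one. So the first factor is untouched until the two numbers meet, and afterwards they decrease together. The process stops as soon as the second number is at most $c$.
\qed

\subsection{The formula}
For $a,b\in B(\infty)$, put $a\cdot b=\tau_a(b)$.

\begin{thm}\label{thm:product}
For $T\in B(\la)$ and $U\in B(\la^*)$, we have
\[
\Pi(T,U)=\bigl[\,T^+\cdot(U^+)^*,\ -\wt(U),\ T^-\cdot(U^-)^*\,\bigr].
\]
Moreover $\tau_a$ does not depend on $\bi$, and $\tau_{a\cdot b}=\tau_a\tau_b$.
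\end{thm}
\pf Since $\Pi(\,\cdot\,,U)$ is strict, \eqref{eq:from lowest} gives $\Pi(T,U)=\tau_{T^+}\Pi(u_\la^-,U)$. By \eqref{eq:symmetries}, the first component of $\Pi(u_\la^-,U)=\Pi(U,u_\la^-)^*$ is $(U^+)^*$. By Lemma \ref{lem:first factor}, the first component of $\Pi(T,U)$ is therefore $\tau_{T^+}((U^+)^*)$. Applying this to $(T^\vee,U^\vee)$ gives the last component. The middle component is $-\wt(\Pi(T,U)^*)=-\wt(U)$.

Every pair in $B(\infty)\times B(\infty)$ has the form $(T^+,(U^+)^*)$ for sufficiently dominant $\la$. Since $\Pi$ does not depend on $\bi$, neither does $\tau_a$ on $B(\infty)$. Given $i$, choose $\bi$ with $i_1=i$. Then $\tau_i^c$ replaces the first coordinate $c_1$ of $b$ with $\min\{c,c_1\}$, so that $\tau_{\tau_i^c(b)}=\tau_i^c\tau_b$. Iterating gives $\tau_{a\cdot b}=\tau_a\tau_b$ on $B(\infty)$. Both statements pass to regular crystals, because $T\mapsto T^+$ is injective and commutes with each $\tau_i^c$.
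\qed

\begin{rem}{\rm
The product $a\cdot b$ is Lusztig's, and the last sentence of the theorem recovers known properties of it \cite{Lu94,Lu11}. The formula computes the Lusztig data of $\Pi(T,U)$ for arbitrary reduced expressions. The data of $T^\pm$ and $(U^\pm)^*$ are given by (L1) and (L2). To apply $\tau_i^c$ to a datum, pass by the piecewise-linear transition maps to an expression beginning with $i$, and replace the first coordinate with its minimum with $c$.}
\end{rem}

\begin{cor}
Let $\xi,\eta$ be dominant weights. The strict embeddings $B(\la)\to B(\xi)\otimes B(\eta)^\vee$ are indexed by the $U\in B(\la^*)$ with $\wt(U)=\eta-\xi$ and $\ve_i(U)\le\langle\xi,h_i\rangle$ for all $i$. The embedding indexed by $U$ sends $T$ to $S_1\otimes S_2^\vee$, where $S_1^+=T^+\cdot(U^+)^*$ and $S_2^+=T^-\cdot(U^-)^*$.
\end{cor}
\pf The map $S_1\otimes S_2^\vee\mapsto[S_1^+,\xi-\eta,S_2^+]$ is a strict embedding into $\tB$ \cite{Kas94}. For $x=[a,\xi-\eta,b]$ we have $\ve_i(x^*)=\max\{\ve_i^*(a),\ve_i^*(b)+\langle\xi-\eta,h_i\rangle\}$. So $x$ lies in the image if and only if $\ve_i(x^*)\le\langle\xi,h_i\rangle$ for all $i$. Now apply Theorem \ref{thm:product}.
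\qed

\section{Tableaux in the doubled alphabet}\label{sec:doubling}

In this section we construct $\Delta_m$ and $\Gamma_m$. Until Section \ref{subsec:odd}, we take $\g=\g_n$ with $n\ge2$, and {\em we assume in type $D$ that $n\ge4$ is even}. Thus $w_0=-1$ and $\la^*=\la$. We put $\lv=\gl_n$, and $\bi,\bi'$ are as in Section \ref{subsec:classical}.

The letters $1,\ldots,n$ are called {\em small}, and $n+1,\ldots,2n$ are called {\em large}. Let $C$ be the column of all small letters, and $C'$ the column of all large letters. We regard $\V_{2n}(m)$ as a regular $\g$-crystal by forgetting the nodes $i\ge n$ and the weights of the large letters.

\subsection{Type $A$}
For an $n\times n$ matrix $M$ over $\Z_+$, let $y(M)\in B_\lv(\infty)$ be the element in which $\delta_q-\delta_p$ has multiplicity $M_{pq}$ for $p>q$, with respect to the order \eqref{eq:order}. In the corresponding reduced word $(1,2,1,3,2,1,\ldots)$, this root belongs to the letter $p-q$. By (L1), the entries of $M$ above the diagonal form the datum of $y(M^t)^*$ for the opposite order. Let $\Pi_\lv$ be the Peter-Weyl bijection of $\lv$. The next lemma is essentially known (cf.\ \cite{BLM,K11}), and we verify it in our conventions.

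\begin{lem}\label{lem:typeA}
We have $\Pi_\lv(\sP(M),\sQ(M)^\vee)=[\,y(M),\ \wt\,\sQ(M),\ y(M^t)^*\,]$.
\end{lem}
\pf Denote the right-hand side by $\iota(M)$. Its weight is $\sum_{p,q}M_{pq}\delta_p=\wt\,\sP(M)$. The standard signatures of $y(M)$ and $(y(M^t)^*)^\vee$ are
\[
\prod_{q<i}\bigl(-^{M_{i+1,q}}+^{M_{iq}}\bigr)\,-^{M_{i+1,i}}\,+^\infty
\quad\text{and}\quad
-^\infty\,+^{M_{i,i+1}}\prod_{q>i+1}\bigl(-^{M_{i+1,q}}+^{M_{iq}}\bigr).
\]
In the tensor product the two infinite strings become $+^k-^{k'}$ with $k,k'$ large, and the weight forces $k-k'=M_{ii}-M_{i+1,i+1}$. Up to cancelling pairs, this is $s_i(M)$. The operators change the off-diagonal entries in the same way on both sides, and they preserve the column sums. Hence $\iota$ is strict, and $\iota(M)\equiv\sP(M)$. Finally, $(\iota(M)^*)^\vee=\iota(M^t)\equiv\sQ(M)$.
\qed

\subsection{Padding}
Let $Z\in\V_{2n}(m)$. Its bottom $n$ rows, some of which may be empty, lie right-justified in an $n\times m$ rectangle $R$. We number the rows of $R$ by $1,\ldots,n$ from the top. Let $\pi(Z)$ be obtained by adding one letter $k$ and one letter $n+k$ to the $k$th of these rows, for each $k\in[n]$, keeping all rows sorted and right-justified.

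\begin{lem}\label{lem:pad}
The map $\pi$ is a strict morphism of $\g$-crystals from $\V_{2n}(m)$ to $\V_{2n}(m+2)$, and it commutes with $\ev$.
\end{lem}
\pf For a tableau of normal shape, column insertion of $1,2,\ldots,n$ adds the letter $k$ to the $k$th row. Row insertion of $2n,2n-1,\ldots,n+1$ adds $n+k$ to the $k$th row. Turning this by $180^\circ$, we see that $\pi(Z)$ is the tableau of antinormal shape Knuth equivalent to the product $C\,Z\,C'$. Its shape satisfies the required parity condition. Evacuation reverses products and exchanges $C$ with $C'$, so it commutes with $\pi$. Since $C$ and $C'$ have empty reduced signatures for $1\le i<n$, the map $\pi$ commutes with these operators.

Let $i=0$. In this paragraph rows are counted from the bottom. The columns of height $h$ contribute a block $+^{p_h}-^{q_h}$ to the signature. In type $B$, $q_h$ is the number of $1$'s in row $h$, and $p_h+q_h$ is the number of columns of height $h$. In type $D$, $q_h$ is the number of $2$'s in row $h-1$, and $p_h$ is the number of columns of height $h$ minus the number of $1$'s and $2$'s in row $h$. In both cases $\pi$ raises $p_n$ and $q_n$ by one and changes no other block. So it inserts a cancelling pair, and the operator acts in the same block of $Z$ and of $\pi(Z)$. Its effect on the contents of the rows depends only on that block. Hence $\pi$ commutes with $\te_0$ and $\tf_0$. Type $C$ follows by squaring.
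\qed

\subsection{Doubling}
Call $m\in\Z_+$ {\em admissible} for a dominant weight $\la$ if $\nu=\la-m\varpi$ lies in $\bigoplus_k\Z_+\delta_k$. Then $\nu=(\nu_1,\ldots,\nu_n)$ is a partition. The least admissible $m$ is twice the width of the tableaux in $\KN_\la$, a spin column having width $\frac12$. For $T\in\KN_\la$, let $T^{\tt tail}_m$ be the tableau of shape $\nu$ obtained from $T^{\tt tail}$ by adding or removing columns $C$. Put
\[
X_T=\kappa^{-1}(T^{\tt body}),\qquad y_T=(T^{\tt tail})^+=(T^{\tt tail}_m)^+ .
\]

\begin{df}{\rm
Let $T,U\in\KN_\la$, and let $m$ be admissible. Let $M$ be the $n\times n$ matrix with $\sP(M)=T^{\tt tail}_m$ and $\sQ(M)=\ev(U^{\tt tail}_m)$. We define
\begin{equation}\label{eq:doubling}
\Delta_m(T,U)=\kappa(A),\qquad A=\begin{bmatrix}X_T& M\\ M^t& X_U^\sharp\end{bmatrix}\in\M_{2n}.
\end{equation}}
\end{df}

\begin{prop}\label{prop:doubling}\mbox{}
\begin{itemize}
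\item[(1)] $\ev\,\Delta_m(T,U)=\Delta_m(U,T)$.
\item[(2)] $\Delta_m(\,\cdot\,,U)$ is a strict morphism from $\KN_\la$ to $\V_{2n}(m)$.
\item[(3)] $\Delta_{m+2}=\pi\circ\Delta_m$.
\end{itemize}
\end{prop}
\pf (1) The upper blocks of $A^\sharp$ are $X_U$ and $(M^t)^\sharp$. Under RSK the latter corresponds to $(U^{\tt tail}_m,\ev(T^{\tt tail}_m))$. So $A^\sharp$ is the matrix attached to $(U,T)$, and \eqref{eq:kappa ev} applies.

(2) For $1\le i<n$, the signature of $A$ is that of $X_T$ followed by $s_i(M)$. By Theorem \ref{thm:known}(2) and its first consequence, the operators with $0\le i<n$ act on $A$ as on $X_T\otimes\sP(M)$. They fix $\sQ(M)$ and the lower right block. By Theorem \ref{thm:known}(4), the map $\Delta_m(\,\cdot\,,U)$ into $\V_{2n}$ therefore preserves $\ve_i$, and it commutes with $\tf_i$ at each $T$ with $\tf_iT\neq{\bf 0}$.

Suppose that $\Delta_m(u_\la,U)$ has at most $m$ columns. Then it is a highest weight element of weight $\la$ in the regular crystal $\V_{2n}(m)$. It generates a copy of $B(\la)$ there, and (2) follows for this $U$.

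Consider $Z=\Delta_m(u_\la,u_\la)$. Its small letters rectify to the shape $\nu$, and by (1) so do its large letters. By the Littlewood-Richardson rule, the row lengths of $Z$ are dominated by $2\nu$. So $Z$ has at most $2\nu_1$ columns. In type $D$ its two longest rows have equal length, so it has at most $\nu_1+\nu_2$ columns. The inequality $\langle\la,h_0\rangle\ge0$ says that $m\ge2\nu_1$ in types $B$, $C$, and that $m\ge\nu_1+\nu_2$ in type $D$. Thus (2) holds for $U=u_\la$. By (1), every $\Delta_m(u_\la,U)$ now has at most $m$ columns, and (2) holds in general.

(3) Both $\pi(Z)$ and its evacuation are of highest weight for $\g$, by Lemma \ref{lem:pad}. By the description of the operators in (2), the two diagonal blocks of $\kappa^{-1}(\pi(Z))$ vanish, and its upper right block $M$ is such that $\sP(M)$ and $\ev\,\sQ(M)$ are of highest weight. Their shape is the content $\nu+(1^n)$ of the small letters. Hence $\pi(Z)=\Delta_{m+2}(u_\la,u_\la)$. By strictness, (3) holds at all pairs $(U,u_\la)$. By (1) it holds at all pairs $(u_\la,U)$, and by strictness again it holds everywhere.
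\qed

\subsection{Cutting}
Let $Z\in\V_{2n}(m)$, and let $R$ be as above. We form two tableaux from the part of $Z$ in $R$.
\begin{itemize}
\item $Z^{\min}$ is obtained by replacing each entry $z$ of row $k$ with $\min\{z,k\}$.
\item $Z^{\max}$ is obtained by replacing each entry $z$ of row $k$ with $\max\{z,k\}$, and filling the empty boxes of row $k$ with $k$.
\end{itemize}
Both are semistandard. The first lies in $\V_n(m)$, and the second has shape $R$.

\begin{df}\label{df:cut}{\rm
The {\em pieces} of $Z$ are the following tableaux in small letters.
\begin{itemize}
\item[(1)] $V_1\in\V_n$ is the part of $Z$ above $R$.
\item[(2)] $V_2\in\V_n$ is the complement of $Z^{\min}$. Its $j$th column from the right consists of the small letters missing from $Z^{\min}$ in the $j$th column of $R$ from the left.
\item[(3)] $\sP$ is formed by the small letters of $Z^{\max}$.
\item[(4)] $\sQ$ has the same normal shape as $\sP$. Its $j$th column from the left consists of the $k\in[n]$ such that $2n+1-k$ is missing from the $j$th column of $Z^{\max}$.
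\end{itemize}
Let $M'$ be the matrix corresponding to $(\sP,\sQ)$ under RSK. We define
\[
\Gamma_m(Z)=\bigl[\,V_1\otimes y(M'),\ \ m\varpi+\wt(\sQ),\ \ V_2\otimes y(M'^{\,t})^*\,\bigr]\in\tB .
\]}
\end{df}

By Lemma \ref{lem:typeA}, we may also write
\begin{equation}\label{eq:three factors}
\Gamma_m(Z)=V_1\otimes\bigl(\Pi_\lv(\sP,\sQ^\vee)\otimes t_{m\varpi}\bigr)\otimes V_2^\vee,
\end{equation}
where $\ve_0=\varphi_0=-\infty$ on the middle factor.

\begin{lem}\label{lem:cut}
The map $\Gamma_m$ is injective, and $\Gamma_{m+2}\circ\pi=\Gamma_m$.
\end{lem}
\pf The element $\Gamma_m(Z)$ determines $V_1$, $V_2$, and the off-diagonal entries and column sums of $M'$. So it determines $Z^{\min}$ and $Z^{\max}$. We recover $Z$ from $z=\min\{z,k\}+\max\{z,k\}-k$.

Padding adds two columns $C$ at the right of $Z^{\min}$. It adds $C$ at the left and $C'$ at the right of $Z^{\max}$. So $V_1$ and $V_2$ are unchanged, while $\sP$ and $\sQ$ each gain a column $C$. Only the diagonal of $M'$ changes, and $2\varpi+\wt(C)=0$.
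\qed\vskip 2mm

For large $m$, cutting is undone by juxtaposition. Let $x=[V_1\otimes y_1,\mu,V_2\otimes y_2]\in\tB$, and take $m$ with $\mu-m\varpi\in\bigoplus_k\Z\delta_k$. Let $M'$ be the integer matrix with $y(M')=y_1$, $y(M'^{\,t})^*=y_2$ and column sums $\mu-m\varpi$. Raising $m$ by $2$ adds the identity matrix to $M'$. So for all large $m$ the following holds:
\begin{itemize}
\item[(G)] $M'$ is non-negative and, if $\rho$ is the shape of its tableaux $\sP$ and $\sQ$, then $V_1$ has at most $m-\rho_1$ columns and $V_2$ has at most $\rho_n$ columns.
\end{itemize}
Assume (G). Form the tableau of shape $R$ that corresponds to $(\sP,\sQ)$ under Definition \ref{df:cut}(3) and (4). It begins with $\rho_n$ columns $C$ and ends with $m-\rho_1$ columns $C'$. Put $V_1$ on top of its right end. For each $j$, remove from its $j$th column from the left the letters in the $j$th column of $V_2$ from the right, and push the remaining letters to the bottom. The result $G_m(x)$ lies in $\V_{2n}(m)$.

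In a shortened column the entry in row $k$ is at most $k$, and in the other columns it is at least $k$. Hence the pieces of $G_m(x)$ are $V_1,V_2,\sP,\sQ$, and
\begin{equation}\label{eq:glue}
\Gamma_m(G_m(x))=x .
\end{equation}

\begin{lem}\label{lem:glue}
On a given connected component of $\tB$, the map $G_m$ is a strict morphism into $\V_{2n}(m)$ for all sufficiently large $m$ of the appropriate parity.
\end{lem}
\pf The component is finite. By \eqref{eq:three factors}, $\sQ$ is constant on it, and hence so are the large letters of $G_m(x)$. Divide the columns of $G_m(x)$, from right to left, into three groups: $K$ columns containing all large letters, a middle group $W$, and $K$ columns without large letters. We can take $K$ even and tending to infinity with $m$, while the width of $W$ stays bounded. Complementation identifies $\V_n(K)$ with its dual. So, as an element of a $\g$-crystal,
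\[
G_m(x)=V_1\otimes W\otimes V_2^\vee,\qquad V_1,V_2\in\V_n(K).
\]
The small letters of $W$ form $\sP$ with some columns $C$ removed. Comparison with \eqref{eq:three factors} shows that $G_m$ preserves weights and commutes with the operators for $1\le i<n$.

For $i=0$, the numbers $\varphi_0(V_1)$ and $\ve_0(V_2^\vee)$ tend to infinity with $K$, while $\ve_0(W)$ and $\varphi_0(W)$ stay bounded. So $\te_0$ and $\tf_0$ never act on $W$. They choose between the outer factors by comparing $\ve_0(V_1)$ with $\ve_0(V_2)-\langle\wt(x),h_0\rangle$. The same comparison governs \eqref{eq:three factors}.
\qed

\section{The correspondence between pairs of KN tableaux and Lusztig data}\label{sec:main}

We now show that $\Gamma_m\circ\Delta_m=\Pi$, by comparing $\Delta_m(T,U)$ with $G_m(\Pi(T,U))$ for large $m$.

\subsection{Comparison of the two tableaux}
Fix $T,U\in\KN_\la$, and write
\[
x=\Pi(T,U)=[a,\mu,b],\qquad a=V_1\otimes y_1,\qquad b=V_2\otimes y_2 .
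\]
The first lemma is the main step. When the diagonal of $M$ is large, it cuts out a band of the matrix \eqref{eq:doubling}, and this band spells the product $T^+\cdot(U^+)^*$.

\begin{lem}\label{lem:band}
Let $K$ be an even integer greater than the number of columns of $V_1$. For all sufficiently large admissible $m$, the $K$ rightmost columns of $\Delta_m(T,U)$ consist of $V_1$ placed on top of $K$ columns $C'$.
\end{lem}
\pf For $X\in\M_r$, let $\tau_X$ be the ordered product of the operators $\tau_i^c$ over the cells, where $i$ is the label and $c$ is the multiplicity given by $X$. Let $\sigma$ be the automorphism of $B_\lv(\infty)$ induced by $i\mapsto n-i$. It respects the product and commutes with $*$.

Since $w_0=-1$, the product of the simple reflections along the cells sends $\alpha_i$ to $\alpha_{n-i}$ for $1\le i<n$. So the last part of $\bi$ is the image of $(1,2,1,3,2,1,\ldots)$ under $i\mapsto n-i$. This gives the first of the identities
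\begin{equation}\label{eq:tau split}
\tau_{X\otimes y}=\tau_X\,\tau_{\sigma y},\qquad \tau_{(X\otimes y)^*}=\tau_{y^*}\,\tau_{X^\sharp}\qquad(X\in\M_n,\ y\in B_\lv(\infty)).
\end{equation}
The second follows by reversing the factors and using (L1). Indeed, $i^*=i$ for $\g$ and $i^*=n-i$ for $\lv$, while $(p,q)\mapsto(n+1-q,n+1-p)$ reverses the order of the cells and preserves their labels.

Now regard $Z=\Delta_m(T,U)$ as an element of the $\g_{2n}$-crystal $B(m\varpi)$. Then $Z^+=A\otimes\one$, with $A$ as in \eqref{eq:doubling}. Let $F$ be the lowest weight element of $\V_{2n}(K)$. It consists of $K$ columns $(1,\ldots,2n)$, so $\ve_i(F)=0$ for all $i\ge1$. By \eqref{eq:from lowest}, Lemma \ref{lem:first factor} and \eqref{eq:tau split} in rank $2n$, the $K$ rightmost columns of $Z$ form $\tau_A(F)$.

The cells of label $n$ carry the diagonal entries of $M$. For large $m$ these are at least $K$. Since $\ve_n\le K$ on $\V_{2n}(K)$, the corresponding factors of $\tau_A$ are identity maps, and we delete them. The factors of label greater than $n$ commute with those of label less than $n$, and they fix $F$. So we delete them too.

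There remain the cells of the two diagonal blocks, and the cells $(p,n+q)$ with $q<p\le n$. Such a cell has label $n-(p-q)$ and multiplicity $M_{pq}$. The cells of the lower right block have the same labels as in rank $n$. In type $D$, both statements use that $n$ is even. Therefore
\begin{equation}\label{eq:band}
\tau_A(F)=\tau_{X_T}\,\tau_{\sigma y(M)}\,\tau_{X_U^\sharp}(F).
\end{equation}

For any tableau $S$ in small letters we have $(\ev\,S)^-=\sigma(S^+)$, since $S\mapsto(\ev\,S)^\vee$ turns $\tf_i$ into $\tf_{n-i}$. By Lemma \ref{lem:typeA} and Theorem \ref{thm:product} for $\lv$,
\[
y(M)=\sP(M)^+\cdot(\sQ(M)^-)^*=y_T\cdot(\sigma y_U)^* .
\]
Hence $\tau_{\sigma y(M)}=\tau_{\sigma y_T}\tau_{y_U^*}$. By \eqref{eq:tau split}, \eqref{eq:band} and Theorem \ref{thm:product} for $\g$,
\[
\tau_A(F)=\tau_{T^+}\,\tau_{(U^+)^*}(F)=\tau_a(F).
\]

The $\g$-component of $F$ consists of the elements of $\V_n(K)$ placed on top of $K$ columns $C'$, and $F$ is its lowest weight element. By \eqref{eq:tau split}, $\tau_a(F)=\tau_{V_1\otimes\one}(F)$. By \eqref{eq:from lowest} for $\V_n(K)$, this is the element corresponding to $V_1$.
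\qed

\begin{lem}\label{lem:large}
For all sufficiently large admissible $m$, the large letters form the same subtableau in $\Delta_m(T,U)$ and in $G_m(x)$.
\end{lem}
\pf Let $S$ be the tableau of normal shape with $S\equiv U\otimes t_{-m\varpi}$ in $\lv$-crystals. By Proposition \ref{prop:doubling}, the small letters of $\ev\,\Delta_m(T,U)$ rectify to $S$. So the large letters of $\Delta_m(T,U)$, which form a tableau of antinormal shape, are obtained by turning $S$ by $180^\circ$ and replacing $k$ with $2n+1-k$.

The operators $\te_i^*$ and $\tf_i^*$ choose between $a$ and $b$ by comparing $\ve_i^*(a)$ with $\ve_i^*(b)+\langle\mu,h_i\rangle$. By \eqref{eq:star Levi}, for $1\le i<n$ they act on $x$ as they do on $[y_1,\mu,y_2]$. Let $\sQ$ be the fourth piece of $G_m(x)$. By Lemma \ref{lem:typeA}, we have $U\equiv x^*\equiv\sQ^\vee\otimes t_{-m\varpi}$ in $\lv$-crystals. Thus $S\equiv\sQ^\vee\otimes t_{m(\delta_1+\cdots+\delta_n)}$. This means that the $m$ columns of $S$, empty ones included, are the complements of those of $\sQ$ in reverse order. Definition \ref{df:cut}(4) now gives the claim.
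\qed

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\g$ be of type $B_n$ or $C_n$, or of type $D_n$ with $n$ even.
\begin{itemize}
\item[(1)] For all $T,U\in\KN_\la$ and every admissible $m$, we have
\[
\Pi(T,U)=\Gamma_m(\Delta_m(T,U)).
\]
That is, let $\Pi(T,U)=[a,-\wt(U),b]$, and let $V_1,V_2,M'$ be obtained by cutting $\Delta_m(T,U)$. Then the $\bi$-datum of $a$ consists of $\kappa^{-1}(V_1)$ and the entries of $M'$ below the diagonal. The $\bi'$-datum of $b$ consists of $\kappa^{-1}(V_2)$ and the entries of $M'$ above the diagonal.
\item[(2)] For each $m$, even in type $C$, the map $\Delta_m$ is a bijection from $\bigsqcup_\la\KN_\la\times\KN_\la$ onto $\V_{2n}(m)$. The union is over the $\la$ for which $m$ is admissible.
\item[(3)] For every $Z\in\V_{2n}(m)$, we have $\Gamma_m(Z)^*=\Gamma_m(\ev\,Z)$.
\end{itemize}
\end{thm}
\pf (1) Fix $U$. By Proposition \ref{prop:doubling}(3) and Lemma \ref{lem:cut}, we may assume that $m$ is as large as we wish. Then $T\mapsto\Delta_m(T,U)$ and $T\mapsto G_m(\Pi(T,U))$ are strict morphisms, by Proposition \ref{prop:doubling}(2) and Lemma \ref{lem:glue}. By \eqref{eq:glue}, it suffices to show that they agree at $T=u_\la^-$.

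Let $Z$ be either of the two values at $u_\la^-$. By Lemmas \ref{lem:band} and \ref{lem:large}, the two values have the same large letters and the same $K$ rightmost columns. The $K$th column from the right is $C'$, so all columns to its left have height at most $n$.

For large $m$, the two leftmost columns of $R$ contain no large letters. They form the last tensor factor of the lowest weight element $Z$. So they form the lowest weight element of $\V_n(2)$, and both equal $C$. Consequently all the columns to the left of the $K$th have height exactly $n$.

The small letters in these columns therefore form a tableau of normal shape, and this shape is determined by the large letters. The tableau is a last tensor factor of $Z$, so it is of lowest weight for $\lv$. There is only one such tableau of a given shape. Hence the two values coincide.

(2) Injectivity follows from (1). Let $Z\in\V_{2n}(m)$, and write $\Gamma_m(Z)=\Pi(T,U)$ with $T,U\in\KN_\la$. The middle component shows that $\la-m\varpi$ has integral coordinates, so $m+2k$ is admissible for large $k$. By (1) and Lemma \ref{lem:cut}, $\pi^k(Z)=\Delta_{m+2k}(T,U)$. By Lemma \ref{lem:pad}, $Z\equiv T$. So $\la$ is a weight of the $\g$-crystal $\V_{2n}(m)$, and therefore $m$ is admissible for $\la$. Now (1) and the injectivity of $\Gamma_m$ give $Z=\Delta_m(T,U)$.

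(3) By (2), write $Z=\Delta_m(T,U)$. Both sides equal $\Pi(U,T)$, by (1), \eqref{eq:symmetries} and Proposition \ref{prop:doubling}(1).
\qed

\begin{cor}\label{cor:inverse}
Let $x\in\tB$ be given by an $\bi$-datum, a weight and an $\bi'$-datum. Choose any $m$ satisfying {\rm (G)}, and write
\[
\kappa^{-1}(G_m(x))=\begin{bmatrix}X& M\\ M^t& Y\end{bmatrix}.
\]
Then $x=\Pi(T,U)$, where $T$ and $U$ are obtained by reversing the separation algorithm on $(\kappa(X),\sP(M))$ and on $(\kappa(Y^\sharp),\ev\,\sQ(M))$. Their highest weight is $m\varpi+\nu$, where $\nu$ is the shape of $\sP(M)$.
\end{cor}
\pf By Theorem \ref{thm:main}(2), $G_m(x)=\Delta_m(T,U)$ for a unique pair $(T,U)$. We have $\Pi(T,U)=x$ by Theorem \ref{thm:main}(1) and \eqref{eq:glue}. It remains to read \eqref{eq:doubling} backwards.
\qed

\subsection{Type $D_n$ with $n$ odd}\label{subsec:odd}
Regard $\g_n$ as the subalgebra of $\g_{n+1}$ on the nodes $0,\ldots,n-1$. Let $T\in\KN_\la$ and $U\in\KN_{\la^*}$. Let $\ell$ be their common width, and put $\la'=\la-\ell\delta_{n+1}$. In both tableaux, rename the KN letters $k$ and $\ov k$ as $k+1$ and $\ov{k+1}$. Then define $T'$ by putting $1$ on top of each column of $T$, and $U'$ by putting $\ov1$ under each column of $U$.

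\begin{prop}\label{prop:odd}
We have $T',U'\in\KN_{\la'}$. The $\bi$-datum and the $\bi'$-datum of $\Pi(T',U')$ are those of $\Pi(T,U)$, extended by zero on the roots involving $\delta_{n+1}$. The middle components differ by $\ell\delta_{n+1}$.
\end{prop}
\pf The maps $T\mapsto T'$ and $U\mapsto U'$ commute with the operators for $i<n$, which ignore the new letters. They send $u_\la$ to $u_{\la'}$ and $u^-_{\la^*}$ to $u^-_{\la'}$, respectively. This proves the first claim.

Embed $B(\infty)$ for $\g_n$ into $B(\infty)$ for $\g_{n+1}$. By the signature rules, this extends both kinds of data by zero. The map $[a,\mu,b]\mapsto[a,\mu-\ell\delta_{n+1},b]$ commutes with $\te_i,\tf_i,\te_i^*,\tf_i^*$ for $i<n$, and it sends $[\one,\la,\one]$ to $[\one,\la',\one]$. Hence it sends $\Pi(T,U)$ to $\Pi(T',U')$.
\qed\vskip 2mm

So Theorem \ref{thm:main} in rank $n+1$ computes $\Pi$ in rank $n$. For the inverse, $\ell$ need not be known in advance. The same proof works with $\ell+k$ in place of $\ell$, for any $k\in\Z_+$, if we adjoin $k$ empty columns to the left of $T$ and $U$ before adding the new letters. One therefore applies Corollary \ref{cor:inverse} to $[a,\mu-\ell'\delta_{n+1},b]$, where $\ell'$ is large and congruent modulo $\Z$ to the coordinates of $\mu$, and then deletes the new letters.

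\subsection{Example}
Let $\g$ be of type $C_2$. In the KN alphabet $1<2<\ov2<\ov1$, take
\[
T=\begin{matrix} &2\\ \ov2&\ov1\end{matrix}\ ,\qquad\qquad U=\begin{matrix} &2\\ 2&\ov2\end{matrix}\ .
\]
The least admissible $m$ is $4$, and then $\nu=(1,0)$. In our letters, the bodies are the rows $1122$ and $12$, and both tails are the single letter $2$. Hence
\[
A=\begin{bmatrix}0&2&0&0\\2&0&1&0\\0&1&0&1\\0&0&1&0\end{bmatrix},\qquad
Z=\Delta_4(T,U)=\begin{matrix} & &1&2\\ & &2&3\\ 1&2&3&4\end{matrix}\ .
\]
Cutting gives
\[
Z^{\min}=\begin{matrix} & &1&1\\ 1&2&2&2\end{matrix}\ ,\qquad
Z^{\max}=\begin{matrix}1&1&2&3\\ 2&2&3&4\end{matrix}\ .
\]
So $V_1$ and $V_2$ are both the row $12$, and
\[
\sP=\begin{matrix}1&1&2\\2&2\end{matrix}\ ,\qquad
\sQ=\begin{matrix}1&1&1\\2&2\end{matrix}\ ,\qquad
M'=\begin{bmatrix}2&0\\1&2\end{bmatrix}.
\]
Here $\bi=\bi'=(0,1,0,1)$, with roots $-2\delta_1$, $-\delta_1-\delta_2$, $-2\delta_2$, $\delta_1-\delta_2$. Therefore
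\[
\Pi(T,U)=[\,(0,1,0,1),\ \delta_1,\ (0,1,0,0)\,].
\]
Theorem \ref{thm:product} gives the same answer from $T^+=(0,2,0,1)$, $U^+=(0,1,0,1)$, $T^-=(0,1,0,0)$ and $U^-=(1,0,1,0)$.

\end{document}
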